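\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\sm}{\setminus}
\newcommand{\dmt}{{[d-t]}}

\begin{document}

\title[A short proof for linearly-constrained frameworks]{A short proof of the rigidity theorem for linearly-constrained frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruickshank, Guler, Jackson and Nixon determined which graphs are generically rigid in $\R^d$ when every vertex is confined to an affine subspace of dimension $t$ and $d\geq\max\{2t,t(t-1)\}$. Jackson, Nixon and Tanigawa later treated all $d\geq 2t-1$. We give a short direct proof for all $d\geq 2t$. It writes down an infinitesimally rigid realisation, with the vertices at arbitrary points in general position, and uses only Hall's theorem and elementary linear algebra. A brief supplement recovers the case $d=2t-1$.
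\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A bar-joint framework places the vertices of a graph in $\R^d$ and treats its edges as bars of fixed length. For generic placements, rigidity is a property of the graph \cite{AR}, but finding a Laman-type characterisation \cite{Laman} of this property is a long-standing problem when $d\geq 3$. The problem becomes much easier if each vertex is also confined to an affine subspace of small enough dimension. Our purpose is to give a simple explanation of this.

The additional constraints are recorded by loops. A {\em graph} $G=(V,E,L)$ is finite, with vertex set $V$, a set $E$ of edges, each having two distinct ends, and a set $L$ of loops. It is {\em looped simple} if no two edges have the same ends (a vertex may carry several loops), and {\em simple} if, in addition, $L=\emptyset$.

A {\em linearly-constrained framework} $(G,p,q)$ in $\R^d$, also called a {\em realisation} of $G$, gives each vertex $v$ a position $p(v)\in\R^d$ and each loop $\ell$ a {\em normal} $q(\ell)\in\R^d$. Its {\em infinitesimal motions} are the solutions $\dot p:V\to\R^d$ of
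\begin{align}
(p(u)-p(v))\cdot(\dot p(u)-\dot p(v))&=0 &&\text{for each edge $uv$,}\label{eq:edge}\\
q(\ell)\cdot\dot p(v)&=0 &&\text{for each loop $\ell$ at a vertex $v$.}\label{eq:loop}
\end{align}
This system has one equation for each edge or loop and $d$ unknowns for each vertex. Its matrix is the {\em rigidity matrix} $R(G,p,q)$. We call the framework {\em infinitesimally rigid} when $\dot p=0$ is the only solution, and we call $G$ {\em rigid in $\R^d$} when it has an infinitesimally rigid realisation. A realisation is {\em generic} if the coordinates of $p$ and $q$ are algebraically independent over $\bQ$. Generic realisations maximise the rank of the rigidity matrix, so every generic realisation of a rigid graph is infinitesimally rigid.

Streinu and Theran \cite{ST} determined the graphs which are rigid in $\R^2$. The result for higher dimensions needs some more notation. Write $V_F$ for the set of end-vertices of a set $F\subseteq E\cup L$. The graph $G$ is {\em $(t,0)$-tight} if $|E|+|L|=t|V|$ and $|F|\leq t|V_F|$ for every $F\subseteq E\cup L$. Attaching $k$ further loops at every vertex of $G$ gives the graph $G^{[k]}$. A map $p:V\to\R^d$ is in {\em general position} if any $d+1$ or fewer vertices are sent to affinely independent points. Distinct points on the curve $(s,s^2,\ldots,s^d)$ are an example.

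\begin{thm}\label{thm:main}
Let $G$ be a graph and let $d,t$ be positive integers with $d\geq 2t$. Then $G^\dmt$ is rigid in $\R^d$ if and only if $G$ has a $(t,0)$-tight looped simple spanning subgraph. Moreover, if such a subgraph exists, then every $p:V\to\R^d$ in general position extends to an infinitesimally rigid realisation $(G^\dmt,p,q)$.
\end{thm}

Under the further hypothesis $d\geq t(t-1)$, this equivalence is the main theorem of Cruickshank, Guler, Jackson and Nixon \cite[Theorem 1.2]{CGJN}. They prove it by induction, matching a reduction of tight graphs with a rigidity-preserving extension operation. Jackson, Nixon and Tanigawa \cite{JNT} removed the further hypothesis, and theirs is the simplest earlier proof that we know. It is an induction in the generic rigidity matroid which replaces tight subgraphs by pinned vertices, applies circuit exchange to a hypothetical circuit, and ends by invoking a second inductive result, on pinned bar-joint frameworks. Deniz, Guler and Nixon \cite{DGN} have recently used their theorem to derive a rank formula and sufficient conditions for rigidity.

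The proof in Section \ref{sec:main} needs no graph operations, matroids or generic points. We orient the graph, order its vertices, and read off the normals. The velocities are then forced to vanish one after another. The last assertion of Theorem \ref{thm:main}, which is not stated in \cite{CGJN,JNT}, comes with the construction.

The geometric observation behind the proof is that a loop at $v$ with normal $p(v)-p(u)$ turns the equation of the edge $uv$ into a condition on $\dot p(u)$ alone. We take this from the proof of \cite[Lemma 2.4]{CGJN}. There, each new vertex has to be positioned to suit normals which have already been chosen, and this is the source of the bound $d\geq t(t-1)$. We fix all the points first and choose the normals afterwards. Our combinatorial tools are classical: Hakimi's orientations with prescribed out-degrees \cite{Hak}, and a directed form of the smallest-last ordering \cite{MB}. Such orientations were used in \cite{SSW} to put pinned rigidity matrices into block triangular form, and in \cite{CMMNT} to analyse line-constrained frameworks.

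Theorem \ref{thm:main} fails when $d=2t-1$, because of $K_{2t+1}$. The correct statement is due to \cite[Theorem 1.4]{CGJN} for plane-constrained frameworks in $\R^3$ (the case $t=2$), and to \cite{JNT} in general.

\begin{thm}\label{thm:odd}
Let $G$ be a graph, let $t\geq 2$ be an integer and put $d=2t-1$. Then $G^\dmt$ is rigid in $\R^d$ if and only if $G$ has a $(t,0)$-tight looped simple spanning subgraph with no copy of $K_{2t+1}$.
\end{thm}

We derive this from the same construction in Section \ref{sec:odd}. That section plays no part in the proof of Theorem \ref{thm:main}.

\section{Linearly-constrained frameworks}\label{sec:main}

This section contains the whole proof of Theorem \ref{thm:main}. Necessity is the usual count, as in \cite[Lemma 2.1]{CGJN}.

\begin{lem}\label{lem:nec}
Let $1\leq t\leq d$. If $G^\dmt$ is rigid in $\R^d$, then $G$ has a $(t,0)$-tight looped simple spanning subgraph $H$.
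\end{lem}

\begin{proof}
Take a realisation whose rigidity matrix has rank $d|V|$. After a small perturbation of $q$, which preserves this rank, the $d-t$ added loops at each vertex have independent normals. The rows of all the added loops are then independent. Complete them to a basis of the row space with $t|V|$ further rows, and let $H$ be the spanning subgraph of $G$ whose edges and loops index these further rows. Parallel edges have equal rows, so $H$ is looped simple. If $F$ is a set of edges and loops of $H$, then the rows of $F$ and of the added loops at $V_F$ are independent and are supported on $d|V_F|$ columns. Hence $|F|+(d-t)|V_F|\leq d|V_F|$, that is, $|F|\leq t|V_F|$.
\end{proof}

\subsection*{Orienting and ordering}
A {\em $t$-orientation} of a graph selects an end-vertex of each edge and loop, called its {\em tail}, so that every vertex is the tail of exactly $t$ edges and loops. For an edge $uv$ with tail $u$ we write $u\to v$, and we call $u$ an {\em in-neighbour} of $v$ and $v$ an {\em out-neighbour} of $u$. Loops do not give rise to neighbours.

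We use Hall's theorem \cite{Hall}: if every set $F$ of vertices on one side of a finite bipartite graph has at least $|F|$ neighbours, then some matching covers that side.

\begin{lem}\label{lem:order}
Every $(t,0)$-tight graph has a $t$-orientation and a vertex ordering $v_1,\ldots,v_n$ in which each vertex is preceded by at most $t$ of its in-neighbours.
\end{lem}

\begin{proof}
Make $t$ copies of each vertex, and join each edge or loop to all copies of its end-vertices. A set $F\subseteq E\cup L$ has $t|V_F|\geq|F|$ neighbours and both sides have size $t|V|$, so there is a perfect matching. This is a $t$-orientation.

A nonempty set $X\subseteq V$ spans at most $t|X|$ edges, so one of its vertices has at most $t$ in-neighbours in $X$. Let $v_n$ be such a vertex for $X=V$, let $v_{n-1}$ be one for $X=V\sm\{v_n\}$, and so on.
\end{proof}

\subsection*{Choosing the normals}

\begin{lem}\label{lem:normals}
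Let $1\leq t\leq d$. Let $G$ be a looped simple graph with a $t$-orientation and a vertex ordering $v_1,\ldots,v_n$ in which each vertex is preceded by at most $d-t$ of its in-neighbours. Then every $p:V\to\R^d$ in general position extends to an infinitesimally rigid realisation $(G^\dmt,p,q)$.
\end{lem}

\begin{proof}
Write $p_i=p(v_i)$ and put
\[
O_i=\{j: v_i\to v_j\},\qquad I_i=\{j<i: v_j\to v_i\}.
\]
These sets are disjoint, as $G$ has no parallel edges, and $|O_i|+|I_i|\leq t+(d-t)=d$. By general position, the vectors $p_i-p_j$ with $j\in O_i\cup I_i$ are independent. Extend them to a basis $B_i$ of $\R^d$. The vertex $v_i$ has $t-|O_i|$ loops in $G$, and hence $d-|O_i|$ loops in $G^\dmt$. As their normals, take the $d-|O_i|$ vectors of
\[
B_i\sm\{p_i-p_j: j\in O_i\}.
\]

Let $\dot p$ be an infinitesimal motion and write $\dot p_i=\dot p(v_i)$. Suppose that $\dot p\neq0$, and let $i$ be the least index with $\dot p_i\neq 0$. For each $j\in O_i$, equation \eqref{eq:edge} gives
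\[
(p_i-p_j)\cdot\dot p_i=(p_i-p_j)\cdot\dot p_j .
\]
The right-hand side is zero. Indeed, if $j<i$ then $\dot p_j=0$, while if $j>i$ then $i\in I_j$, so $p_j-p_i$ is the normal of a loop at $v_j$. Thus $\dot p_i$ is orthogonal to $p_i-p_j$ for all $j\in O_i$. By \eqref{eq:loop}, it is also orthogonal to the other vectors of $B_i$. Hence $\dot p_i=0$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Lemma \ref{lem:nec} gives necessity. Conversely, extra edges and loops only add equations, so we may assume that $G$ is itself $(t,0)$-tight and looped simple. Since $t\leq d-t$, the orientation and ordering from Lemma \ref{lem:order} satisfy the hypothesis of Lemma \ref{lem:normals}. This proves sufficiency, together with the last assertion. \qed

\section{The boundary case $d=2t-1$}\label{sec:odd}

When $d=2t-1$, only a $2t$-regular subgraph can obstruct the ordering required by Lemma \ref{lem:normals}. We deal with such subgraphs using the next lemma, which is a special case of results of Jackson and Jord\'an \cite[Theorem 3.5]{JJ} and of Jackson, Nixon and Tanigawa \cite[Lemma 2.2]{JNT}. For completeness we prove it, by the standard collinear placement for a $1$-extension.

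\begin{lem}\label{lem:regular}
Let $d\geq2$ and let $K$ be a connected $(d+1)$-regular simple graph other than $K_{d+2}$. Then the rigidity matrix of a generic realisation of $K$ in $\R^d$ has independent rows.
\end{lem}

\begin{proof}
It is enough to find one realisation with independent rows. Let $v$ be a leaf of a spanning tree, so that $K-v$ is connected. Since $K$ is connected, regular and not complete, $v$ has two non-adjacent neighbours $x,y$. Put $K-v$ in general position and put $v$ at the midpoint of $x$ and $y$. The coefficients $\omega$ of a vanishing combination of the rows satisfy
\[
\sum_{w:\,uw\in E(K)}\omega_{uw}(p(u)-p(w))=0\qquad\text{for every vertex $u$.}
\]
For $u=v$ this is an affine relation among the $d+1$ affinely independent neighbours of $v$, so $\omega_{vw}=0$ for $w\neq x,y$. Discard these terms. The edges $vx$ and $vy$ have the direction of the non-edge $xy$. Hence, for $u\neq v$, the remaining terms are multiples of vectors $p(u)-p(w)$ for distinct vertices $w\neq u$ of $K-v$, and any $d$ such vectors are independent. So if $\omega$ vanishes on one edge at $u$, it vanishes on all edges at $u$. This happens at a third neighbour of $v$, and therefore throughout the connected graph $K-v$. Thus $\omega=0$.
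\end{proof}

\subsection*{Proof of Theorem \ref{thm:odd}}
Note that $2t+1=d+2$. The edges of the subgraph $H$ found in Lemma \ref{lem:nec} have independent rows, and the edges of a $K_{d+2}$ never do: a nontrivial affine relation, with coefficients $a_u$, among its $d+2$ points gives the row dependence $\omega_{uw}=a_ua_w$. This proves necessity.

For sufficiency, we may assume that $G$ is $(t,0)$-tight and looped simple, with no copy of $K_{d+2}$. Take a generic realisation $(G^\dmt,p,q)$, and let $Z$ be the set of vertices at which all its infinitesimal motions vanish.

We claim that $Z$ meets every connected $2t$-regular simple subgraph $K$ of $G$. The rigidity matrix of $K^\dmt$ is square. If it is nonsingular, then $V(K)\subseteq Z$. Otherwise its rows are dependent, and by Lemma \ref{lem:regular} the dependence involves a loop $\ell$, at a vertex $v$ say. The row of $\ell$ in $R(G^\dmt,p,q)$ is then spanned by the other rows. We now argue that $v\in Z$ (this is \cite[Lemma 3.1]{JNT}; see also the proof of \cite[Lemma 3.4]{CGJN}). If some infinitesimal motion had $\dot p(v)\neq0$, then changing $q(\ell)$ to $\dot p(v)$ would give a row which is not orthogonal to $\dot p$, and so is not spanned by the others. The rank would increase, contrary to genericity. This proves the claim.

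Take a $t$-orientation of $G$, and replace each edge whose tail lies in $Z$ by a loop at that tail. The result is a $t$-oriented looped simple graph $G_0$. In $G_0$, every nonempty set $X\subseteq V$ contains a vertex with at most $t-1$ in-neighbours in $X$. Otherwise, since no vertex has more than $t$ out-neighbours, each vertex of $X$ would have exactly $t$ in-neighbours and $t$ out-neighbours in $X$. Then $X$ would avoid $Z$ and its edges would form a $2t$-regular simple subgraph of $G$, contrary to the claim.

As in Lemma \ref{lem:order}, we can therefore order $G_0$ so that each vertex is preceded by at most $t-1=d-t$ of its in-neighbours. By Lemma \ref{lem:normals}, $G_0^\dmt$ is rigid. Keeping $p$ and $q$, and choosing generic normals for the new loops, we obtain an infinitesimally rigid realisation of $G_0^\dmt$. The new loops are all at vertices of $Z$, so every infinitesimal motion of $(G^\dmt,p,q)$ is also an infinitesimal motion of this realisation, and hence is zero. \qed

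\section{Concluding remarks}

\noindent 1. The proof of Lemma \ref{lem:normals} can be read as a determinant calculation. Group the rows by their tails. Whenever $v_i\to v_j$ with $i<j$, subtract from the row of $v_iv_j$ the row of the loop at $v_j$ with normal $p_j-p_i$. The matrix becomes block triangular with diagonal blocks $B_1,\ldots,B_n$, so
\[
\det R(G^\dmt,p,q)=\pm\prod_{i=1}^n\det B_i .
\]

\medskip
\noindent 2. For $d\geq 2t$ the construction is explicit. Given a $(t,0)$-tight looped simple graph, compute one bipartite matching and the greedy ordering, put $p_i=(i,i^2,\ldots,i^d)$, and complete each $B_i$ with standard basis vectors. This gives an infinitesimally rigid realisation with integer coordinates, with no random choices.

\medskip
\noindent 3. Our argument depends on being free to choose the normals. It does not address the question, raised in \cite{CGJN,JNT}, of characterising rigidity when the normals are prescribed and the points are free.

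\begin{thebibliography}{99}

\bibitem{AR} L. Asimow and B. Roth, The rigidity of graphs, \emph{Trans. Amer. Math. Soc.} 245 (1978), 279--289.

\bibitem{CGJN} J. Cruickshank, H. Guler, B. Jackson and A. Nixon, Rigidity of linearly-constrained frameworks, arXiv:1804.00411 (2018); published in \emph{Int. Math. Res. Not.} (2020). Our numbering follows the April 2018 preprint.

\bibitem{CMMNT} J. Cruickshank, F. Mohammadi, H. J. Motwani, A. Nixon and S. Tanigawa, Global rigidity of line constrained frameworks, arXiv:2208.09308 (2022).

\bibitem{DGN} Z. Deniz, H. Guler and A. Nixon, On generic linearly constrained frameworks, arXiv:2605.17544 (2026).

\bibitem{Hak} S. L. Hakimi, On the degrees of the vertices of a directed graph, \emph{J. Franklin Inst.} 279 (1965), 290--308.

\bibitem{Hall} P. Hall, On representatives of subsets, \emph{J. London Math. Soc.} 10 (1935), 26--30.

\bibitem{JJ} B. Jackson and T. Jord\'an, The $d$-dimensional rigidity matroid of sparse graphs, \emph{J. Combin. Theory Ser. B} 95 (2005), 118--133.

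\bibitem{JNT} B. Jackson, A. Nixon and S. Tanigawa, An improved bound for the rigidity of linearly constrained frameworks, \emph{SIAM J. Discrete Math.} 35 (2021); arXiv:2005.11051. Our numbering follows the preprint.

\bibitem{Laman} G. Laman, On graphs and rigidity of plane skeletal structures, \emph{J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{MB} D. W. Matula and L. L. Beck, Smallest-last ordering and clustering and graph coloring algorithms, \emph{J. ACM} 30 (1983), 417--427.

\bibitem{SSW} O. Shai, A. Sljoka and W. Whiteley, Directed graphs, decompositions, and spatial linkages, \emph{Discrete Appl. Math.} 161 (2013); arXiv:1010.5552.

\bibitem{ST} I. Streinu and L. Theran, Slider-pinning rigidity: a Maxwell--Laman-type theorem, \emph{Discrete Comput. Geom.} 44 (2010), 812--837.

\end{thebibliography}

\end{document}
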